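# Einstein–Dirac bound states from a Riccati equation and a geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stuart's theorem that the static Einstein–Dirac system has a curve of bound states converging, in weighted norms, to Lieb's Newton–Schrödinger ground state. We take the ratio of the two spinor components as an unknown. The linearized system then reduces by quadratures to one equation $h=Kh+\text{data}$. The operator $K$ preserves positivity, and scaling shows that $\|K\|\le 3/4$. No nondegeneracy theorem, spectral theory, Fredholm theory or Sobolev-type inequality is needed.

## 1. The theorem

### The equations

Finster, Smoller and Yau [FSY] considered two fermions of mass $m$ in a singlet state, with energy $mc^2+\eta$ and real radial amplitudes $\Phi_1,\Phi_2$, coupled to the metric
$$c^2e^{2\nu}dt^2-e^{2\lambda}dr^2-r^2d\Omega^2 .$$
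Choose the units of mass and time so that $\hbar=2m=1$. This leaves $r$ unchanged and multiplies the other quantities by fixed positive constants. Following Stuart [S], put
$$\mu=\epsilon^2=c^{-2},\qquad \Phi_1=\Phi,\qquad \Phi_2=\epsilon\psi,\qquad \nu=\mu N,$$
$$A=e^{-2\lambda}=1-\mu M,\qquad M=2lf_0+Q,\qquad f_0=\frac{r^2}{(1+r)^3}.$$
The number $l$ is the rescaled ADM mass. Abbreviate
$$g=4\pi G,\qquad S=\sqrt A,\qquad T=e^{-\mu N},\qquad W=\eta T+\frac{T-1}{2\mu}.$$
The function $W$ is entire in $(\mu,N)$ and equals $\eta-N/2$ at $\mu=0$. The Einstein–Dirac equations [FSY, (5.4)–(5.7)] become
$$
\begin{aligned}
S\Phi'+\frac{S-1}{r}\Phi&=-(1+\mu W)\psi, &\qquad (rM)'&=2gr^2\rho,\\
S\psi'+\frac{S+1}{r}\psi&=W\Phi, & 2rAN'&=M+2g\mu r^2p,
\end{aligned}\tag{1}
$$
where
$$\rho=(1+2\mu\eta)T^2(\Phi^2+\mu\psi^2),\qquad p=2T\Big(W\Phi^2+(1+\mu W)\psi^2-\frac{2\Phi\psi}{r}\Big).$$

The rescaled system printed in [S, §1.5] differs slightly from this one. It is (1) with $S=A$ and
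$$p=-2TW\Phi^2-(T+2\mu\eta T^2)\psi^2+4\Phi\psi/r.$$
To cover both versions, we allow from now on
$$S=A^\theta,\qquad p=p_1\Phi^2+p_2\psi^2+p_3\Phi\psi/r, \tag{2}$$
where $\theta\in\{\frac12,1\}$ and the $p_i$ are any real entire functions of $(\mu,N)$.

### The Newtonian limit

The limit is defined by the following theorem of Lieb [Li]. The energy
$$\int|\nabla\varphi|^2dx-\frac G4\iint\frac{|\varphi(x)|^2|\varphi(y)|^2}{|x-y|}\,dx\,dy$$
has a minimizer subject to $\|\varphi\|_{L^2(\mathbb R^3)}=1$, unique up to translation and phase. It can be taken smooth, radial, positive and nonincreasing in $r$. With $u=-G|x|^{-1}*\varphi^2$, it satisfies
$$-\Delta\varphi+\tfrac12u\varphi=\eta\varphi,\qquad \Delta u=g\varphi^2,\qquad u(\infty)=0, \tag{3}$$
where $\eta=-k^2$ and $k>0$. We fix this value of $\eta$ in (1).

### Statement

For $\delta>0$, Stuart's space $X$ consists of the tuples $\Xi=(l,Q,N,\Phi,\psi)$, with $l\in\mathbb R$ and the other entries in $C^1[0,\infty)$, for which the following norm is finite. We write his norm in an equivalent form:
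$$
\begin{aligned}
\|\Xi\|_X={}&|l|+\sup_{r>0}\frac{(1+r)^4}{r^2}\big(|Q|+r|Q'|\big)+\sup_{r>0}\big((1+r)|N|+(1+r)^2|N'|\big)\\
&+\sup_{r>0}\Big(|\Phi|+|\psi|+\frac{|\psi|}r+(1+r)\big(|\Phi'|+|\psi'|\big)\Big)\\
&+\sum_{|j|\le2}\|e^{\delta|x|}\partial^j\Phi\|_{L^2(\mathbb R^3)}+\sum_{|j|\le1}\|e^{\delta|x|}\partial^j\psi\|_{L^2(\mathbb R^3)} .
\end{aligned}
$$
The Newtonian limit point is
$$\Xi_N=(G,\ 2ru'-2Gf_0,\ u,\ \varphi,\ -\varphi').$$

**Theorem.** *Let $0<\delta<k$. There are $\epsilon_1>0$ and a curve $(-\epsilon_1,\epsilon_1)\ni\epsilon\mapsto\Xi^\epsilon\in X$ of solutions of (1), with $\mu=\epsilon^2$, which is a real-analytic function of $\epsilon^2$ and satisfies $\Xi^0=\Xi_N$. In particular the curve is $C^1$, and*
$$\|\Xi^\epsilon-\Xi_N\|_X=O(\epsilon^2).$$
*Moreover $A>0$ and $\Phi>0$ on $[0,\infty)$.*

This contains the main theorem of [S, §3.2], which asserts a $C^1$ curve in the same space with error $O(\epsilon)$.

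## 2. Earlier proofs and what is new

The bound states were found numerically in [FSY]. I know of three existence proofs.

- Bird [B] obtained small solutions by Schauder's fixed point theorem, as reported in [RN].
- Stuart [S] applies the implicit function theorem in $X$. To invert the linearization he uses Lenzmann's nondegeneracy theorem [Le], self-adjointness, elliptic estimates, the Hardy and Sobolev inequalities, and an exponentially weighted energy estimate. He remarks that an earlier version avoided [Le] by fixing the potential at the origin. Those solutions need a further coordinate change to become asymptotically Minkowskian.
- Rota Nodari [RN], following Ounaies [O], applies the implicit function theorem in unweighted Sobolev spaces. She uses Hardy's inequality, the invertibility of a free Dirac-type operator, and again Lenzmann's theorem. Her statement gives a continuous branch, without the weighted estimates.

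We also perturb from the Newtonian solution by the implicit function theorem. Two ideas replace the rest of the machinery.

1. **Solve for $w=\psi/\Phi$.** The two Dirac equations become one Riccati equation for a bounded function, and $\Phi$ is an explicit exponential. Its positivity and all the exponentially weighted bounds can be read off from that formula.
2. **The linearized gravitational feedback is a contraction.** A stronger gravitational pull concentrates the wave function. At fixed total mass, this strengthens the pull. The feedback operator $K$ therefore preserves positivity, so it can be estimated by testing it on one positive function. Scaling supplies such a function and gives $\|K\|\le3/4$. A geometric series then gives existence and uniqueness for the linearized problem together.

The new contribution is this proof, especially Lemma 4, which I have not seen elsewhere. Analyticity, the rate $\epsilon^2$ and positivity of $\Phi$ are by-products.

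Solving a linearized Riccati equation by quadrature is the device of logarithmic perturbation theory [AA]. Bounding a positive operator by a positive test function is the Collatz–Wielandt principle. The generator of scaling also appears, in a different argument, in [Le].

Apart from Lieb's theorem, we quote only the implicit function theorem [D, §15] in the following form. If an analytic map $\mathcal F(\xi,\mu)$ between Banach spaces vanishes at $(\xi_0,0)$, and $\partial_\xi\mathcal F(\xi_0,0)$ is bijective, then its zeros near that point form an analytic curve $\mu\mapsto\xi(\mu)$.

## 3. The Riccati form

Write
$$Df=f'+\frac2rf,\qquad If(r)=\frac1{r^2}\int_0^rs^2f(s)\,ds,$$
so that $DIf=f$. Put $H=M/(2r)$.

Our unknown is $\xi=(a,w,N,H)$, where $a\in\mathbb R$. Given $(\xi,\mu)$, we have $A=1-2\mu rH$, and we *define*
$$\beta=\frac{S^{-1}-1}{r},\qquad \kappa=\frac{1+\mu W}{S}\,w-\beta,\qquad \Phi=\exp\Big(a-\int_0^r\kappa\Big),\qquad \psi=w\Phi. \tag{4}$$

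The first Dirac equation in (1) says $\Phi'=-\kappa\Phi$, so it holds automatically. The second says $D\psi+\beta\psi=W\Phi/S$, and we divide it by $\Phi$. Thus (1) holds whenever
$$\mathcal F(\xi,\mu):=\Big(Dw-(\kappa-\beta)w-\frac WS,\quad AN'-H-g\mu\,rp,\quad DH-g\rho\Big)$$
vanishes. At $\mu=0$ we have $\beta=0$ and $\kappa=w$, so
$$\mathcal F(\xi,0)=\Big(Dw-w^2-\eta+\tfrac12N,\quad N'-H,\quad DH-g\,e^{2a-2\int_0^rw}\Big). \tag{5}$$
By (3), this vanishes at
$$\xi_0=(a_0,w_0,u,u'),\qquad a_0=\log\varphi(0),\qquad w_0=-\varphi'/\varphi .$$

### Spaces

Fix $\gamma\in(\delta,k)$. Let $B_j$ and $E$ be the Banach spaces of continuous functions on $[0,\infty)$ with norms $\sup(1+r)^j|f|$ and $\sup e^{\gamma r}|f|$, respectively. Let $\mathcal A$ be the Banach algebra of $C^1$ functions with norm $\sup|f|+\sup|f'|$. Set
$$Z_w=\{w\in\mathcal A:w(0)=0\},\qquad Z_N=\{N\in B_1:N'\in B_2\},\qquad Z_H=I(B_4).$$
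The first two have their natural norms, and $Z_H$ has the norm $\|DH\|_{B_4}$. We work with
$$Z=\mathbb R\times Z_w\times Z_N\times Z_H,\qquad Y=B_0\times B_2\times B_4 .$$

Since $w(r)/r=\int_0^1w'(sr)\,ds$, the maps $w\mapsto w/r$ and $w\mapsto Dw$ are bounded from $Z_w$ to $B_0$.

For $H=If\in Z_H$, the function $H/r=\int_0^1s^2f(sr)\,ds$ is continuous at $0$. Also
$$I\big(3(1+r)^{-4}\big)=\frac r{(1+r)^3},\qquad\text{so}\qquad |H|\le\frac{r}{3(1+r)^3}\,\|H\|_{Z_H}. \tag{6}$$
Together with $H'=f-2H/r$, this shows that $H\in Z_w\cap B_2$ and $rH\in\mathcal A$, with norms at most $C\|H\|_{Z_H}$.

**Lemma 1.** *We have $w_0(r)\to k$ as $r\to\infty$. Consequently $\varphi=O(e^{-k'r})$ for every $k'<k$, and $\xi_0\in Z$.*

*Proof.* The function $y=r\varphi$ is positive, lies in $L^2(0,\infty)$, and solves $y''=(k^2+u/2)y$. It is therefore convex for large $r$, so it eventually decreases to $0$, and $y'\to0$. Hence
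$$y'(r)^2=\int_r^\infty\big(k^2+\tfrac12u\big)(-y^2)'\,ds=\big(k^2+o(1)\big)\,y(r)^2 .$$
Thus $w_0=1/r-y'/y\to k$, and integration gives the decay of $\varphi$.

Next, $w_0(0)=0$, and the equation $Dw_0=w_0^2+\eta-u/2$ shows that $w_0'$ is bounded. Finally $u'=gI(\varphi^2)\in Z_H$ and $u=-\int_r^\infty u'\in Z_N$. ∎

**Lemma 2.** *Near $(\xi_0,0)$ in $Z\times\mathbb R$, the quantities $\kappa\in Z_w$, $\Phi\in E$ and $\mathcal F\in Y$ depend analytically on $(\xi,\mu)$.*

*Proof.* Near this point $\|2\mu rH\|_{\mathcal A}<1$, and in particular $A>0$. The function $\beta$ is $2\mu H$ times a power series in $2\mu rH$ of radius $1$. So $A,S^{-1},T,W,p_i,\beta,\kappa$ are convergent power series in the elements $\mu,w,N,H,rH$ of $\mathcal A$. Also $\kappa(0)=0$, because $w(0)=H(0)=0$.

Now write
$$\Phi=\varphi e^z,\qquad z=a-a_0-\int_0^r(\kappa-w_0).$$
Here $z$ is analytic with values in $B_{-1}$ and vanishes at $(\xi_0,0)$. Choose $b>0$ with $\gamma+b<k$. Lemma 1 and the inequality $(1+r)^j/j!\le b^{-j}e^{b(1+r)}$ give
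$$\Big\|\frac{\varphi\,z_1\cdots z_j}{j!}\Big\|_E\le Cb^{-j}\prod_{i=1}^j\|z_i\|_{B_{-1}} .$$
So $\Phi=\sum_j\varphi z^j/j!$ is analytic with values in $E$, and hence so is $\psi=w\Phi$.

Finally, $\rho$ and $rp$ are quadratic in $(\Phi,\psi)$, with coefficients that are analytic with values in $B_{-1}$. They are therefore analytic with values in $B_4$. The claim for $\mathcal F$ follows. ∎

## 4. Inverting the linearization

Put $\sigma=r^2\varphi^2$ and
$$Lv=Dv-2w_0v=\frac{(\sigma v)'}{\sigma}.$$
By (5), the equation $\partial_\xi\mathcal F(\xi_0,0)(\alpha,v,n,h)=(f_1,f_2,f_3)$ reads
$$Lv+\tfrac12n=f_1,\qquad n'-h=f_2,\qquad Dh-2g\varphi^2z=f_3,\qquad\text{where } z=\alpha-\int_0^rv. \tag{7}$$

Call a function *tame* if it is continuous on $[0,\infty)$ and grows at most polynomially. For tame $f$ define
$$\bar f=\frac{\int_0^\infty\sigma f}{\int_0^\infty\sigma},\qquad Pf=\frac1\sigma\int_0^r\sigma\,(f-\bar f)=-\frac1\sigma\int_r^\infty\sigma\,(f-\bar f).$$
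Since $P$ annihilates constants, we may also define
$$Rf=-PF,\qquad F\text{ any antiderivative of }f .$$

**Lemma 3.** *Let $f$ and $v$ be tame.*

*(a) $Pf$ is tame and $\varphi^2Pf\in Z_H$. If $f$ is bounded, then $Pf\in Z_w$.*

*(b) $Lv=f$ on $(0,\infty)$ if and only if $\bar f=0$ and $v=Pf$.*

*(c) If $f\ge0$, then $Rf\ge0$.*

*Proof.* (a) We have $\varphi^2Pf=I\big(\varphi^2(f-\bar f)\big)\in Z_H$. In particular $Pf$ is $C^1$ and vanishes at $0$. By Lemma 1, $\sigma'/\sigma\to-2k$, so $\sigma(s)\le e^{-k(s-r)}\sigma(r)$ for $s\ge r$ and $r$ large. The second formula for $Pf$ now shows that $Pf$ is tame, and bounded if $f$ is. In the bounded case, $LPf=f-\bar f$ shows that $(Pf)'$ is bounded too.

(b) Integrate $(\sigma v)'=\sigma f$, noting that $\sigma v$ vanishes at $0$ and at $\infty$. The converse follows by differentiation.

(c) Here $F$ is nondecreasing. So $\sigma Rf=\int_0^r\sigma(\bar F-F)$ is first nondecreasing and then nonincreasing. It vanishes at $0$ and at $\infty$, so it is nonnegative. ∎

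Define
$$Kh=g\varphi^2R^2h,\qquad h_*=3u'+ru''=u'+gr\varphi^2 .$$
The function $h_*$ is the variation of the gravitational pull $u'$ under the scaling $u\mapsto s^2u(sr)$ of (3). It is bounded, and positive for $r>0$.

Let $V$ be the Banach space of continuous functions on $[0,\infty)$ with norm $\sup_{r>0}|h|/h_*$. We have $h_*\ge u'=gI(\varphi^2)\ge C^{-1}r(1+r)^{-3}$, so (6) gives $Z_H\subset V$. By Lemma 3(a), $K$ maps $V$ into $Z_H$.

**Lemma 4.** *We have $(1-K)h_*=u'$ and $\|K\|_{V\to V}\le\frac34$.*

*Proof.* Applying $2+r\frac d{dr}$ to $Dw_0-w_0^2=\eta-u/2$ gives the first identity below. The second is immediate from the definition of $L$:
$$L\big((rw_0)'\big)=2\eta-u-\tfrac12ru',\qquad L(r)=3-2rw_0 .$$
The right-hand sides have derivatives $-\frac12h_*$ and $-2(rw_0)'$. So Lemma 3(b) gives
$$(rw_0)'=\tfrac12Rh_*,\qquad r=2R\big((rw_0)'\big).$$
Therefore $R^2h_*=r$, that is,
$$Kh_*=gr\varphi^2=h_*-u' .$$
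Since $\varphi$ is nonincreasing, $u'=gI(\varphi^2)\ge\frac13gr\varphi^2$. Hence $Kh_*\le\frac34h_*$.

By Lemma 3(c), $K$ preserves order. So $|h|\le h_*$ implies $|Kh|\le Kh_*\le\frac34h_*$. ∎

**Proposition 5.** *For every $(f_1,f_2,f_3)\in Y$, system (7) has exactly one solution in $Z$.*

*Proof.* Use $\tau=\bar z$ as an unknown in place of $\alpha$. For given $v$, each determines the other.

By Lemma 3(b), the first two equations of (7) are equivalent to
$$n=-\int_r^\infty(h+f_2),\qquad v=P\big(f_1-\tfrac12n\big)=Pf_1+\tfrac12R(h+f_2), \tag{8}$$
together with the scalar condition
$$\bar n=2\bar f_1. \tag{9}$$
For every $h\in Z_H$, the formulas (8) give $n\in Z_N$ and, by Lemma 3(a), $v\in Z_w$.

Apply $I$ to the third equation of (7). Since $Pz=Rv$, we obtain the equivalent equation
$$h=2g\varphi^2Rv+2\tau u'+If_3 .$$
After substituting (8), this becomes
$$h=Kh+2\tau u'+h_f,\qquad h_f=g\varphi^2R(2Pf_1+Rf_2)+If_3\in Z_H. \tag{10}$$
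By Lemma 4, for each $\tau$ equation (10) has exactly one solution in $V$, namely
$$h=2\tau h_*+\sum_{j\ge0}K^jh_f .$$
This solution lies in $Z_H$, because the right-hand side of (10) does.

It remains to satisfy (9). By (8), $\bar n$ is an affine function of $\tau$. Its slope is the mean of $-2\int_r^\infty h_*$, which is strictly negative. So (9) holds for exactly one $\tau$. ∎

## 5. Proof of the theorem

By Lemmas 1 and 2, Proposition 5 and the implicit function theorem, there is an analytic curve $\mu\mapsto\xi(\mu)\in Z$ with $\xi(0)=\xi_0$ and $\mathcal F(\xi(\mu),\mu)=0$. By §3 it gives solutions of (1) with $A>0$ and $\Phi>0$. We check that each component is analytic in the norm of $X$.

**The spinor.** Lemma 2 and the formulas
$$\Phi'=-\kappa\Phi,\qquad \Phi''=(\kappa^2-\kappa')\Phi,\qquad \psi=w\Phi,\qquad \psi'=(w'-\kappa w)\Phi,$$
in which $\kappa,w\in Z_w$, show that
$$\Phi,\quad \Phi',\quad \Phi'/r,\quad \Phi'',\quad \psi,\quad \psi/r,\quad \psi'$$
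are analytic in $\mu$ with values in $E$. As a function on $\mathbb R^3$, $\Phi$ is $C^2$, with second derivatives bounded by $|\Phi''|+|\Phi'|/r$. Likewise $\psi$ is Lipschitz, with $|\nabla\psi|=|\psi'|$ away from the origin. Since $\gamma>\delta$, these seven $E$-norms dominate all the terms of $\|\cdot\|_X$ that involve $\Phi$ or $\psi$.

**The metric.** The norm of $Z_N$ is already the required norm for $N$. Define
$$l=\int_0^\infty r^2DH\,dr,\qquad Q=2rH-2lf_0,\qquad q=DH-\frac{3l}{(1+r)^4},$$
so that $M=2lf_0+Q$. Then $|l|+\|q\|_{B_4}\le C\|H\|_{Z_H}$. By (6), $\int_0^\infty r^2q\,dr=0$ and
$$Q=\frac2r\int_0^rs^2q\,ds=-\frac2r\int_r^\infty s^2q\,ds,\qquad rQ'=2r^2q-Q .$$
Using the first integral for $r\le1$ and the second for $r\ge1$, we get
$$|Q|+r|Q'|\le\frac{Cr^2}{(1+r)^4}\,\|H\|_{Z_H}.$$
So $H\mapsto(l,Q)$ is a bounded linear map into the first two factors of $X$.

Thus $\mu\mapsto\Xi(\mu)=(l,Q,N,\Phi,\psi)$ is analytic with values in $X$. At $\mu=0$ we have $\Phi=\varphi$, $\psi=-\varphi'$, $N=u$, $H=u'$ and $l=g\int_0^\infty r^2\varphi^2dr=G$. Hence $\Xi(0)=\Xi_N$. Setting $\Xi^\epsilon=\Xi(\epsilon^2)$ completes the proof. ∎

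## References

[AA] Y. Aharonov and C. K. Au, *New approach to perturbation theory*, Phys. Rev. Lett. 42 (1979), 1582–1585.

[B] E. J. Bird, *A proof of existence of particle-like solutions of Einstein Dirac equations*, Ph.D. thesis, University of Michigan, 2005.

[D] K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.

[FSY] F. Finster, J. Smoller and S.-T. Yau, *Particlelike solutions of the Einstein–Dirac equations*, Phys. Rev. D 59 (1999), 104020; arXiv:gr-qc/9801079.

[Le] E. Lenzmann, *Uniqueness of ground states for pseudorelativistic Hartree equations*, Anal. PDE 2 (2009), 1–27; arXiv:0801.3976.

[Li] E. H. Lieb, *Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation*, Stud. Appl. Math. 57 (1977), 93–105.

[O] H. Ounaies, *Perturbation method for a class of non linear Dirac equations*, Differential Integral Equations 13 (2000), 707–720.

[RN] S. Rota Nodari, *Perturbation method for particle-like solutions of the Einstein–Dirac equations*, Ann. Henri Poincaré 10 (2010), 1377–1393; arXiv:0906.5043.

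[S] D. Stuart, *Existence and Newtonian limit of nonlinear bound states in the Einstein–Dirac system*, J. Math. Phys. 51 (2010), 032501; arXiv:0906.4661. Section numbers and formulas refer to the arXiv text.
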